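\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Pee}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\kap}{cap}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\emp}{emp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tb}{top}

\begin{document}
\title{Hitting times for colouring the random Borsuk graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the random Borsuk graph, two of $n$ independent uniform points on $S^d$ are adjacent when they are within $\alpha$ of being antipodal. For every $d\ge2$ we determine when its chromatic number reaches $d+2$. With high probability this happens exactly when the last of certain local defects disappears, and the number of points needed has Gumbel fluctuations. The threshold is $\alpha=c(d)(\ln n/n)^{1/d}$, where $c(d)$ is given by an extremal problem in $\R^d$ and $c(d)\sim\sqrt{2\pi e/d}$. This proves a conjecture of Acitores Montero, Irlbeck, M\"uller and Stehl\'ik.

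We also disprove their conjecture that the chromatic number increases at the same moment as the topological lower bound. For every $d\ge4$ that bound reaches $d+2$ only at an angle larger by a constant factor. For large $d$ it can be at most $3$ while the chromatic number is $d+1$.
\end{abstract}

\section{Introduction and statement of results}

Fix $d\ge2$ and write $\dist$ for the geodesic distance on the unit sphere $S^d$. For $X\subseteq S^d$ and $\alpha>0$, let $G(X,\alpha)$ be the graph on $X$ in which $x$ and $y$ are adjacent when
\[ \dist(x,-y)<\alpha. \]
Taking $X=S^d$ gives the \emph{Borsuk graph} of Erd\H{o}s and Hajnal~\cite{EH}, whose chromatic number is $d+2$ for all small $\alpha$. Taking $X=\{X_1,\dots,X_n\}$, where $X_1,X_2,\dots$ are independent and uniform on $S^d$, gives the \emph{random Borsuk graph} $G(n,\alpha)$.

Kahle and Martinez-Figueroa~\cite{KF} proved that $\chi(G(n,\alpha))$ reaches $d+2$ when $\alpha$ has order $(\ln n/n)^{1/d}$. Acitores Montero, Irlbeck, M\"uller and Stehl\'ik~\cite{AIMS} showed that the values $3,\dots,d+1$ are reached at order $n^{-1/d}$. They located the threshold for the value $3$, and proved that the later thresholds are sharp along a set of $n$ of density one. They also made a conjecture on where the last transition takes place, and another on what causes the transitions. We prove the first and disprove the second.

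Let $\sigma_d$ be the area of $S^d$ and $\kappa_d$ the volume of the unit ball in $\R^d$. Define
\[ m(\alpha):=\inf\{\operatorname{area}(H): H\subseteq S^d\text{ measurable},\ \chi(G(S^d\setminus H,\alpha))\le d+1\}. \]
Thus $m(\alpha)$ is the area that has to be deleted from the sphere to save one colour.

\begin{theorem}\label{thm:const}
For $d\ge2$, the limit $v_d:=\lim_{\alpha\to0}m(\alpha)/\alpha^d$ exists and lies in $(0,\infty)$. Put $c(d):=(\sigma_d/v_d)^{1/d}$. For every fixed $\eps>0$ and every sequence $\alpha=\alpha(n)$,
\[
\lim_{n\to\infty}\Pee\big(\chi(G(n,\alpha))>d+1\big)=
\begin{cases}
1&\text{if }\alpha\ge(1+\eps)\,c(d)\,(\ln n/n)^{1/d},\\
0&\text{if }\alpha\le(1-\eps)\,c(d)\,(\ln n/n)^{1/d}.
\end{cases}
\]
\end{theorem}

The existence of such a constant is conjectured in the final section of~\cite{AIMS}. We deduce it from an exact description of the transition. For $z\in S^d$, let $\Out(z,r)$ be the set of points at distance at least $r$ from both $z$ and $-z$. We say that $X$ has a \emph{defect of radius $r$ at $z$} if
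\[ \chi\big(G(X\cup\Out(z,r),\alpha)\big)\le d+1. \]
This depends only on the points of $X$ in two antipodal caps, and it implies $\chi(G(X,\alpha))\le d+1$. Now add the points $X_1,X_2,\dots$ one at a time, and let $\tau_\alpha$ be the least $n$ with $\chi(G(n,\alpha))>d+1$. We write \emph{whp} for ``with probability tending to one''.

\begin{theorem}\label{thm:hit}
For $d\ge2$ there are a constant $R=R(d)$ and a function $b(\alpha)=(1+o(1))\,d\ln(1/\alpha)$ such that the following hold as $\alpha\to0$.
\begin{enumerate}
\item[(i)] Whp, $\tau_\alpha$ equals the least $n$ for which $\{X_1,\dots,X_n\}$ has no defect of radius $R\alpha$.
\item[(ii)] For every $s\in\R$,
\[ \Pee\Big(\frac{v_d\,\alpha^d}{\sigma_d}\,\tau_\alpha\le b(\alpha)+s\Big)\longrightarrow\exp(-e^{-s}). \]
\end{enumerate}
\end{theorem}

We have no closed formula for $c(d)$, but the next result gives its asymptotic value.

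\begin{theorem}\label{thm:v}
For $d\ge2$, and with $\kappa_0=1$,
\[ 2\sqrt{d+1}\,\Big(1+\frac1d\Big)^{-d/2}\le v_d\le\sum_{j=0}^d\binom dj2^{-j}\kappa_j=e^{O(d^{2/3})}. \]
Also $v_2\le3\sqrt3/2$. Hence $2.19<c(2)<2.34$, and $c(d)\sim\sqrt{2\pi e/d}$ as $d\to\infty$.
\end{theorem}

In~\cite{KF} the bound $\chi\ge d+2$ is obtained once the caps of radius $\alpha/2$ about the points cover the sphere. The constant for that event is $2(\sigma_d/\kappa_d)^{1/d}$, see~\cite{Janson}, and this tends to $2$. So in high dimension the last colour is needed long before the sphere is covered.

We turn to the topological lower bounds that originate with Lov\'asz~\cite{Lovasz}. For a finite graph $G$ with an edge, $\Hom(K_2,G)$ is the space of pairs $(\mu,\nu)$ of probability measures on the vertices such that every vertex in the support of $\mu$ is adjacent to every vertex in the support of $\nu$. A map $f$ on this space is \emph{odd} if $f(\nu,\mu)=-f(\mu,\nu)$. Put
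\[ \tb(G):=2+\min\{j:\text{there is a continuous odd map }\Hom(K_2,G)\to S^j\}. \]
Then $\chi(G)\ge\tb(G)$, and this is the strongest of the bounds compared by Matou\v{s}ek and Ziegler~\cite{MZ}.

Let $\alpha$ increase while the $n$ points stay fixed. It is conjectured in~\cite{AIMS} that for $3\le k\le d+1$, whp the chromatic number first exceeds $k$ at the very angle at which a subgraph appears whose neighbourhood complex is homotopy equivalent to $S^{k-1}$. Such a subgraph forces $\tb(G)>k$ (see Section~\ref{sec:top}). The following theorem therefore refutes the case $k=d+1$ in every dimension $d\ge4$.

\begin{theorem}\label{thm:gap}
Put $c'(d):=(2^{d/2-1}\sigma_d/\kappa_d)^{1/d}$. Then $c(d)<c'(d)$ for all $d\ge4$, and $c'(d)/c(d)\sim\sqrt{d/(\pi e)}$ as $d\to\infty$. If $\alpha=a(\ln n/n)^{1/d}$ with a fixed $a\in(c(d),c'(d))$, then whp
\[ \chi(G(n,\alpha))=d+2\qquad\text{and}\qquad\tb(G(n,\alpha))\le d+1. \]
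\end{theorem}

In high dimension the conjecture fails for all the other values of $k$ as well.

\begin{theorem}\label{thm:high}
Let $d$ be sufficiently large, fix $\Delta\in[1.01^d,1.03^d]$, and define $\alpha=\alpha(n)$ by $n\kappa_d\alpha^d/\sigma_d=\Delta$. Then whp
\[ \chi(G(n,\alpha))=d+1\qquad\text{and}\qquad\tb(G(n,\alpha))\le3. \]
\end{theorem}

\medskip
\textbf{Related work.} General results on thresholds of monotone properties of random geometric graphs are due to Goel, Rai and Krishnamachari~\cite{GRK}, Bradonji\'c and Perkins~\cite{BP} and Narayanan~\cite{Nar}. They concern the existence and width of a threshold and do not locate it. The closest relative of Theorem~\ref{thm:hit} is Janson's Gumbel law for the number of random caps needed to cover a manifold~\cite{Janson}. Coverage is local by definition, whereas for colouring the main task is to prove locality.

Kahle~\cite{Kahle} showed that the bound of Lov\'asz is far from tight for Erd\H{o}s--R\'enyi graphs. Random Borsuk graphs were put forward in~\cite{KF} as a model in which topological bounds are tight, and the construction was extended to other group actions in~\cite{MF}. Theorems~\ref{thm:gap} and~\ref{thm:high} show the limits of this tightness.

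\subsection{The structure of the paper.}

Section~\ref{sec:informal} sketches the arguments and Section~\ref{sec:prelim} collects notation and tools. Theorem~\ref{thm:v} is proved in Section~\ref{sec:v}, Theorems~\ref{thm:const} and~\ref{thm:hit} in Section~\ref{sec:main}, Theorem~\ref{thm:gap} in Section~\ref{sec:gap} and Theorem~\ref{thm:high} in Section~\ref{sec:high}. Section~\ref{sec:discuss} lists what remains open.

\subsection{Informal description of the proofs.}\label{sec:informal}

\textbf{Theorems~\ref{thm:const} and~\ref{thm:hit}.} As in~\cite{AIMS}, we view the graph near a pair of antipodal points as a bipartite geometric graph in $\R^d$. A $(d+1)$-colouring gives an odd map $S^d\to\R^d$ that can vanish only in empty regions. Around one of these regions the map has odd degree. We show that such a region needs volume at least $v_d$, and that all of this volume lies within a bounded distance. The proof is a differential inequality of the kind used to show that isoperimetric regions are bounded, see~\cite{Morgan}.

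Near the threshold no bounded region has much more empty volume than $v_d$. Hence a surrounding shell is densely filled with points. We fold the exterior onto this shell, in the spirit of the dismantling of geometric graphs in~\cite{MS}, and obtain a defect. Poisson approximation then applies. We do not know the optimal shape of a defect, but a convexity argument gives the logarithmic derivative of the expected number of defects, and that is enough for the Gumbel law.

\medskip
\textbf{Theorem~\ref{thm:v}.} The distances to the colour classes define a Lipschitz map that covers a projection of the cube. We bound its Jacobian, as in Besicovitch's inequality~\cite{Bes}.

\medskip
\textbf{Theorem~\ref{thm:gap}.} Two empty antipodal caps of radius about $\alpha/\sqrt2$ already remove the topological obstruction. For $d\ge4$ their area is too small to save a colour.

\medskip
\textbf{Theorem~\ref{thm:high}.} In high dimension the graph is locally a good expander. So a colour that is frequent near $x$ is rare near $-x$, and the Borsuk--Ulam theorem applies to the colour frequencies. Passing to frequent colours is the idea behind the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}. We prove the expansion by the method of Kleitman and Winston~\cite{KW}. On the other hand, $4$-cycles are too rare to percolate, and we adapt Walker's observation~\cite{Walker} that the topological bound is at most $3$ in graphs without $4$-cycles.

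\section{Notation and preliminaries}\label{sec:prelim}

Constants may depend on $d$ unless we let $d\to\infty$. The phrase ``$\alpha$ is small'' means small in terms of $d$ and of all parameters declared fixed.

\subsection{Geometric preliminaries}

Let $B_r$ be the open ball of radius $r$ about the origin of $\R^d$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\kappa_j\le(2\pi e/j)^{j/2}\ \text{ for all }j\ge1,\qquad (2\pi e/d)^{d/2}\le d\,\kappa_d\ \text{ for large }d.
\end{equation}

Except in Section~\ref{sec:gap}, we rescale by $L:=1/\alpha$ and work on the sphere $\Sph$ of radius $L$, with its geodesic distance and its volume. Thus $x$ and $y$ are adjacent when $\dist(x,-y)<1$, and we write $G(X)$ for the graph on $X\subseteq\Sph$. The open cap of radius $r$ about $z$ is $\kap(z,r)$. The \emph{projective distance} of $x$ and $y$ is $\min\{\dist(x,y),\dist(x,-y)\}$.

Given $z\in\Sph$, let $p$ be the orthogonal projection onto $z^\perp$, which we identify with $\R^d$. Let $\Sph_z$ be the open hemisphere centred at $z$, and let $p^{-1}:B_L\to\Sph_z$ be the inverse of $p$ there. The map $p$ increases neither distances nor volumes. For fixed $r$, it changes both by a factor $1+o(1)$ on $\kap(z,r)$ as $\alpha\to0$. For $X\subseteq\Sph$ we put
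\[ X_A:=p(X\cap\Sph_z),\qquad X_B:=p((-X)\cap\Sph_z). \]

In Sections~\ref{sec:prelim}--\ref{sec:main}, a \emph{colouring of $X$} is a proper colouring of $G(X)$ with colours $1,\dots,d+1$. The points of $X_A$ and $X_B$ inherit the colours of the points of $X$ they come from. For fixed $r,\gamma>0$ and small $\alpha$,
\begin{equation}\label{eq:flat}
|a-b|\ge1-\gamma\quad\text{whenever $a\in X_A\cap B_r$ and $b\in X_B\cap B_r$ have the same colour.}
\end{equation}

\subsection{Ingredients from topology}\label{sec:top}

For $y\in\R^{d+1}$ put $[y]:=(y_1-y_{d+1},\dots,y_d-y_{d+1})\in\R^d$. Call $y$ \emph{mixed} if it has a positive and a negative coordinate. In that case $[y]\ne0$. If $\psi$ is a continuous map from a $(d-1)$-sphere to the mixed vectors, its \emph{degree} is the degree of $[\psi]/|[\psi]|$. Two such maps $\psi,\psi'$ \emph{agree} if at every point there are indices $i,j$ with $\psi_i,\psi_i'>0$ and $\psi_j,\psi_j'<0$. Maps that agree have the same degree, because the linear homotopy between them stays mixed.

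\begin{lemma}\label{lem:parity}
Let $\psi:\Sph\to\R^{d+1}$ be continuous and odd. Suppose that $\psi$ is mixed outside open caps $\pm C_1,\dots,\pm C_\ell$ with pairwise disjoint closures. Then $\psi$ has odd degree on some $\partial C_j$.
\end{lemma}

\begin{proof}
Approximate $[\psi]$ by a smooth odd map and add a small generic linear map. By Sard's theorem the result has finitely many zeros, all nondegenerate. They lie in the caps, and the degrees on the $\partial C_j$ are unchanged. Choose an equator containing no zero. Odd self-maps of a sphere have odd degree (Borsuk's theorem), so each hemisphere contains an odd number of zeros. Hence the number of antipodal pairs of zeros is odd, and some $C_j$ contains an odd number of zeros.
\end{proof}

Let $\Sigma:=\{y\in\R^{d+1}:\max_iy_i=1,\ \min_iy_i=-1\}$.

\begin{lemma}\label{lem:hopf}
Every continuous $\psi:S^{d-1}\to\Sigma$ of odd degree is homotopic within $\Sigma$ to an odd map.
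\end{lemma}

\begin{proof}
The map $y\mapsto[y]/|[y]|$ is an odd homeomorphism $\Sigma\to S^{d-1}$. For odd $j$, the self-map $(re^{\mathrm i\theta},w)\mapsto(re^{\mathrm ij\theta},w)$ of $S^{d-1}\subseteq\mathbb C\times\R^{d-2}$ is odd and has degree $j$. By Hopf's theorem, self-maps of $S^{d-1}$ with equal degrees are homotopic.
\end{proof}

The neighbourhood complex of a graph $G'$ is homotopy equivalent to $\Hom(K_2,G')$, see~\cite{BK}. If it is $(k-2)$-connected, there is an equivariant map $S^{k-1}\to\Hom(K_2,G')$, see~\cite[Section~5.3]{Mat}. The Borsuk--Ulam theorem then gives $\tb(G)>k$ for every $G\supseteq G'$, as claimed in the introduction.

\subsection{Ingredients from probability theory}

We write $\Xcal_\lambda$ for a Poisson process of intensity $\lambda$ on $\Sph$. We realise it as an initial segment of $X_1,X_2,\dots$ whose length is an independent Poisson variable of mean $\lambda\sigma_dL^d$.

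\begin{lemma}[Arratia, Goldstein and Gordon~\cite{AGG}]\label{lem:AGG}
Let $W=\sum_zI_z$ be a finite sum of indicators. Suppose that each $z$ has a set $\Gamma_z\ni z$ such that $I_z$ is independent of the family $(I_{z'})_{z'\notin\Gamma_z}$. Then
\[ |\Pee(W=0)-e^{-\E W}|\le\sum_z\sum_{z'\in\Gamma_z}\E I_z\,\E I_{z'}+\sum_z\sum_{z'\in\Gamma_z\setminus\{z\}}\E[I_zI_{z'}]. \]
\end{lemma}

The next lemma is the reverse hypercontractive inequality applied to two indicator functions.

\begin{lemma}[Borell~\cite{Borell}; see also~\cite{MORSS}]\label{lem:borell}
Let $g,g''$ be independent standard Gaussian vectors in $\R^d$, let $0<\varrho<1$, and put $g':=\varrho g+\sqrt{1-\varrho^2}\,g''$. If $\Pee(g\in S)\ge s$ and $\Pee(g'\in T)\ge s$, then $\Pee(g\in S,\ g'\in T)\ge s^{2/(1-\varrho)}$.
\end{lemma}

\subsection{Preliminaries on patterns}

A \emph{pattern} in $\R^d$ or in $\Sph$ is a family $P=(U_i,V_i)_{i=1}^{d+1}$ of closed sets with $\dist(U_i,V_i)\ge1$ for each $i$. Distances to the empty set are infinite. The \emph{holes} of $P$ are the complement $H_A$ of $\bigcup_iU_i$ and the complement $H_B$ of $\bigcup_iV_i$. Its \emph{cost} is $\vol(H_A)+\vol(H_B)$, and its \emph{cost in} a set $\Omega$ is $\vol(H_A\cap\Omega)+\vol(H_B\cap\Omega)$. Define
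\[ \phi^P_i(x):=\min\{1,\dist(x,V_i)\}-\min\{1,\dist(x,U_i)\}. \]
By the triangle inequality,
\begin{equation}\label{eq:sign}
\phi^P_i(x)>0\ \text{ if }\dist(x,U_i)<\tfrac12,\qquad\phi^P_i(x)<0\ \text{ if }\dist(x,V_i)<\tfrac12.
\end{equation}
The \emph{depth} of $x$ is the larger of its distances to $\bigcup_iU_i$ and to $\bigcup_iV_i$. So $\phi^P$ is mixed wherever the depth is less than $1/2$.

A pattern in $\R^d$ is \emph{essential} if its holes are bounded and $\phi^P$ has odd degree on $\partial B_r$ for large $r$. We set
\[ v:=\inf\{\text{cost of }P:P\text{ is an essential pattern in }\R^d\}. \]
Lemma~\ref{lem:q} will show that $m(\alpha)/\alpha^d\to v$, so that $v=v_d$.

A colouring $\zeta$ of $X\subseteq\Sph$ gives a pattern in $\Sph$, with $U_i$ the closure of $\zeta^{-1}(i)$ and $V_i=-U_i$. We denote the associated map by $\phi^\zeta$. It is odd. By~\eqref{eq:sign} it is mixed outside the antipodally symmetric set
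\[ Z(X):=\{x\in\Sph:\kap(x,1/10)\text{ misses $X$ or misses $-X$}\}. \]

\section{Proof of Theorem~\ref{thm:v}.}\label{sec:v}

We prove the bounds for $v$. In particular this shows $0<v<\infty$, which is used in Section~\ref{sec:main}.

Let $P$ be a pattern in $\R^d$ with bounded holes. Put $f_i(x):=\min\{1,\dist(x,V_i)\}$ and $g:=[f]$. Each $f_i$ is $1$-Lipschitz, equals $0$ on $V_i$ and equals $1$ on $U_i$. The image of $[0,1]^{d+1}$ under $y\mapsto[y]$ is the convex body
\[ Q=\{[y]:\max_iy_i-\min_iy_i\le1\}. \]
It is the sum of $[0,1]^d$ and the segment from $0$ to $-(1,\dots,1)$, so $\vol(Q)=d+1$. On a large sphere, $g$ takes values in $\partial Q$, and $(2f_i-1)_i$ agrees with $\phi^P$. Therefore the degree of $\phi^P$ on a large sphere equals the degree of $g$ with respect to any interior point of $Q$.

\medskip
\emph{The lower bound.} If $P$ is essential, then $g$ attains every interior point of $Q$. By the area formula,
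\begin{equation}\label{eq:area}
d+1\le\int_{\R^d}|\det Dg|.
\end{equation}
At a point where $f$ is differentiable, let $A$ be the square matrix with rows $(\nabla f_i,d^{-1/2})$. Then $|\det Dg|=\sqrt d\,|\det A|$. Hadamard's inequality gives
\[ |\det Dg|\le J:=\sqrt d\,(1+1/d)^{(d+1)/2}, \]
and $J\ge2$.

Outside $H_A$ some $f_i$ equals $1$, and outside $H_B$ some $f_j$ equals $0$. The corresponding gradients vanish. If one gradient vanishes, then expanding along its row gives $|\det Dg|\le1$. If two vanish, then $\det Dg=0$. Thus
\[ |\det Dg|\le\tfrac J2\,(\mathbf 1_{H_A}+\mathbf 1_{H_B})\quad\text{almost everywhere.} \]
By~\eqref{eq:area}, the cost of $P$ is at least $2(d+1)/J=2\sqrt{d+1}\,(1+1/d)^{-d/2}$.

\medskip
\emph{The upper bounds.} For $i\le d$ take $U_i:=\{x_i\ge1\}$ and $V_i:=\{x_i\le0\}$. Take $V_{d+1}:=[0,\infty)^d$, and let $U_{d+1}$ consist of the points at distance at least $1$ from it. Then $H_B$ is empty and $H_A$ is bounded. The part of $H_A$ where exactly $j$ specified coordinates are negative has volume $2^{-j}\kappa_j$.

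The only solution of $g(x)=(\frac12,\dots,\frac12)$ is $x=(\frac12,\dots,\frac12)$, and $g$ is the identity near this point. So the degree is $1$, the pattern is essential, and $v\le\sum_j\binom dj2^{-j}\kappa_j$. By~\eqref{eq:stirling}, the term with index $j\ge1$ is at most $(Cd^{2/3}/j)^{3j/2}\le e^{O(d^{2/3})}$, where $C$ is absolute.

For $d=2$, let $u_1,u_2,u_3$ be unit vectors at mutual angles $2\pi/3$. Take $U_i:=\{\langle x,u_i\rangle\ge1/2\}$ and $V_i:=-U_i$. Each hole is an equilateral triangle of area $3\sqrt3/4$. On large circles $\phi^P$ agrees with the linear map $x\mapsto(\langle x,u_i\rangle)_i$, which has degree $\pm1$. Hence $v\le3\sqrt3/2$.

These bounds give $v^{1/d}\to1$ as $d\to\infty$. The statements about $c(d)$ follow from $\sigma_2=4\pi$ and $\sigma_d^{1/d}\sim\sqrt{2\pi e/d}$.\qed

\section{Proof of Theorems~\ref{thm:const} and~\ref{thm:hit}.}\label{sec:main}

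\subsection{The cost of a pattern is paid within a bounded distance.}

\begin{lemma}\label{lem:local}
There is a constant $C_1\ge2$ with the following property. Let $\rho_0\ge1$, and let $P$ be a pattern in $\R^d$ in which every $x$ with $\rho_0\le|x|\le C_1\rho_0$ has depth less than $1/8$. If $\phi^P$ has odd degree on $\partial B_{\rho_0}$, then the cost of $P$ in $B_{C_1\rho_0}$ is at least $v$.
\end{lemma}

\begin{proof}
Let $h(\rho)$ be the cost of $P$ in $B_\rho$, and let $D(\rho)$ be the largest depth on $\partial B_\rho$. The function $h$ is locally Lipschitz. For almost every $\rho$, its derivative is the sum of the $(d-1)$-dimensional measures of $H_A\cap\partial B_\rho$ and $H_B\cap\partial B_\rho$. We first show that
\begin{equation}\label{eq:cut}
v\le h(\rho)+4(3/2)^{d-1}\rho\,D(\rho)\,h'(\rho)\qquad\text{for almost every }\rho\in[\rho_0,C_1\rho_0].
\end{equation}

Let $\Pi$ be the nearest point projection onto $\overline{B_\rho}$ and let $s(x):=\max\{|x|/\rho-1,0\}$. Then $x=(1+s(x))\Pi x$. If $s(a)>0$, then $|\Pi a|\ge|\Pi b|$ for every $b$, and so $2\langle\Pi a-\Pi b,\Pi a\rangle\ge|\Pi a-\Pi b|^2$. Expanding the square $|a-b|^2$ therefore gives
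\[ |a-b|^2\ge(1+s(a)+s(b))\,|\Pi a-\Pi b|^2\qquad\text{for all }a,b. \]
Put $t(x):=\min\{s(x)/4,1/8\}$. Since $(1+y)^{-1/2}\le1-y/4$ for $0\le y\le1$, the inequality $|a-b|<1$ implies $|\Pi a-\Pi b|<1-t(a)-t(b)$. It follows that
\[ U_i':=\{x:\dist(\Pi x,U_i)\le t(x)\},\qquad V_i':=\{x:\dist(\Pi x,V_i)\le t(x)\} \]
form a pattern $P'$. It coincides with $P$ on $\overline{B_\rho}$.

If $x\notin\overline{B_\rho}$ lies in a hole of $P'$, then $\Pi x$ lies in the corresponding hole of $P$, and $|x|-\rho<4\rho D(\rho)<\rho/2$. Integrating in polar coordinates shows that the cost of $P'$ is at most the right side of~\eqref{eq:cut}. On $\partial B_{2\rho}$ we have $t=1/8$, so $\phi^{P'}$ agrees there with $\phi^P\circ\Pi$ by~\eqref{eq:sign}. The degree of $\phi^P$ on $\partial B_\rho$ is odd, because $\phi^P$ is mixed throughout the annulus. Thus $P'$ is essential, and~\eqref{eq:cut} follows.

Suppose now that $w:=v-h$ is positive at $C_1\rho_0$, and hence on all of $[\rho_0,C_1\rho_0]$. Let $\rho_0\le\rho\le C_1\rho_0-1$. Some open ball of radius $D(\rho)$ centred on $\partial B_\rho$ lies in a hole, and at least half of it lies in $B_{\rho+1}\setminus B_\rho$. Hence
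\[ \tfrac12\kappa_dD(\rho)^d\le h(\rho+1)-h(\rho)\le w(\rho). \]
Inserting this into~\eqref{eq:cut} gives $w\le C\rho\,w^{1/d}(-w')$ almost everywhere, with $C=C(d)$. Equivalently, $-(w^{1/d})'\ge1/(dC\rho)$. Integrating, we get $v^{1/d}\ge\ln(C_1-1)/(dC)$. This is false if $C_1$ is large enough.
\end{proof}

\subsection{Extending a colouring across a dense shell.}

For $\rho\ge2$ put $\rho':=\rho-1/(2\rho)$ and $\eta(\rho):=1/(100\rho^2)$.

\begin{lemma}\label{lem:extend}
Fix $\rho\ge2$ and let $\alpha$ be small. Let $\zeta$ be a colouring of a set $X\subseteq\Sph$, and let $z\in\Sph$. Suppose that
\begin{enumerate}
\item[(a)] every open ball of radius $\eta(\rho)$ centred on $\partial B_{\rho'}$ meets both $X_A$ and $X_B$, and
\item[(b)] $\phi^\zeta\circ p^{-1}$ has odd degree on $\partial B_{\rho'}$.
\end{enumerate}
Then $X$ has a defect of radius $\rho+1$ at $z$.
\end{lemma}

\begin{proof}
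Write $\eta=\eta(\rho)$. We keep the colours of the points $x\in X$ with $|p(x)|\le\rho$, and we give new colours to all $x\in\Sph$ with $|p(x)|>\rho$. These points include all of $\Out(z,\rho+1)$.

For $y\in\R^d$, let $y^*:=y$ if $|y|\le\rho$, and $y^*:=\rho'y/|y|$ otherwise. We claim that
\begin{equation}\label{eq:fold}
|y^*-w^*|\le1-\frac1{8\rho^2}\qquad\text{whenever }|y-w|<1\text{ and }|w|>\rho.
\end{equation}
Put $s:=1/(2\rho^2)$ and $\bar w:=\rho w/|w|$, so that $w^*=(1-s)\bar w$. Projection onto $\overline{B_\rho}$ does not increase distances. So if $|y|>\rho$, then $|y^*-w^*|\le1-s$. If $|y|\le\rho$, then $|y-\bar w|<1$ and $2\langle y-\bar w,\bar w\rangle\le-|y-\bar w|^2$, whence
\[ |y-w^*|^2\le(1-s)|y-\bar w|^2+s^2\rho^2\le1-s/2. \]
This proves~\eqref{eq:fold}.

Fix in advance a partition of $S^{d-1}$ into finitely many sets of diameter at most $\eta/\rho$. By (a) there are functions $i_A,i_B:S^{d-1}\to\{1,\dots,d+1\}$, constant on each part, such that for every $u$ the point $\rho'u$ is within $2\eta$ of a point of $X_A$ of colour $i_A(u)$, and within $2\eta$ of a point of $X_B$ of colour $i_B(u)$. Write $u(x):=p(x)/|p(x)|$ and $\Omega:=\{x\in\Sph_z:|p(x)|\le L/2\}$. For $x\in\Omega$ with $|p(x)|>\rho$, give $x$ the colour $i_A(u(x))$ and give $-x$ the colour $i_B(u(x))$.

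Every edge inside $\Omega\cup-\Omega$ joins some $x\in\Omega$ to $-x'$, where $x'\in\Omega$ and $|p(x)-p(x')|<1$. Suppose that at least one of its ends has a new colour. By~\eqref{eq:fold}, the colours of its ends are the colours of a point of $X_A$ and a point of $X_B$ which lie in $B_{\rho+1}$ at distance at most $1-1/(8\rho^2)+4\eta\le1-8\eta$. By~\eqref{eq:flat} these colours differ.

The same argument, applied to $2\rho u$ and $2\rho u'$, gives $i_A(u)\ne i_B(u')$ whenever $|u-u'|<1/(2\rho)$. So there is a continuous $\psi:S^{d-1}\to[-1,1]^{d+1}$ with
\[ \psi_{i_A(u)}(u)=1\qquad\text{and}\qquad\psi_{i_B(u)}(u)=-1\qquad\text{for all }u. \]
It takes values in $\Sigma$. It agrees with $u\mapsto\phi^\zeta(p^{-1}(\rho'u))$ by~\eqref{eq:sign}, so its degree is odd by (b). By Lemma~\ref{lem:hopf} there is a homotopy $\psi^t:S^{d-1}\to\Sigma$, $0\le t\le1$, with $\psi^t=\psi$ for $t\le1/2$ and with $\psi^1$ odd. There are only finitely many possible pairs $(i_A,i_B)$, so we may take the homotopy from a finite list that does not depend on $\alpha$ or $X$.

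Define $\Psi(x):=\psi^{|p(x)|/L}(u(x))$ on $\overline{\Sph_z}\setminus\{z\}$. Since $\psi^1$ is odd, $\Psi$ extends to a continuous odd map $\Sph\setminus\{\pm z\}\to\Sigma$. Give each $x\notin\Omega\cup-\Omega$ a colour $i$ with $\Psi_i(x)=1$. Now every $x$ with $|p(x)|>\rho$ has a colour $i$ with $\Psi_i(x)=1$.

Consider an edge $xy$ with an end outside $\Omega\cup-\Omega$. Then $|p(x)|,|p(y)|\ge L/3$. If both ends had colour $i$, we would have $\Psi_i(x)=1$ and $\Psi_i(-y)=-1$. Viewed on the unit sphere, the points $x$ and $-y$ are within $\alpha$ of each other, and $\Psi$ is one of finitely many uniformly continuous maps on $\{|p|\ge1/3\}$. For small $\alpha$ this is impossible. So the colouring is proper.
\end{proof}

\subsection{Colourability is a local property.}

For $0<\delta\le1/100$, tile $\R^d$ by closed cubes of diameter $\delta$. For $X\subseteq\Sph$, $z\in\Sph$ and $r<L$, let $\emp_\delta(X,z,r)$ be the total volume of the cubes contained in $B_r$ that miss $X_A$, plus the total volume of those that miss $X_B$. As $p$ does not increase volumes,
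\begin{equation}\label{eq:empvol}
\emp_\delta(X,z,r)\le\vol(\Sph\setminus X)\qquad\text{for measurable }X.
\end{equation}
For the same reason, a union bound over all sets of cubes gives
\begin{equation}\label{eq:empprob}
\Pee\big(\emp_\delta(\Xcal_\lambda,z,r)\ge t\big)\le C(\delta,r)\,e^{-\lambda t}.
\end{equation}
Put $C_2:=3C_1$.

\begin{lemma}\label{lem:empty}
Fix $r\ge2$ and $0<\delta\le1/100$, and let $\alpha$ be small. Let $\zeta$ be a colouring of $X\subseteq\Sph$. Suppose that no point of $Z(X)$ has distance between $r$ and $C_2r$ from $z$, and that $\phi^\zeta$ has odd degree on $\partial\kap(z,r)$. Then
\[ \emp_\delta(X,z,C_2r)\ge(1-3\delta)^dv. \]
\end{lemma}

\begin{proof}
Put $\theta:=(1-3\delta)^{-1}$. Take the union of the cubes in $B_{C_2r}$ that contain a point of $X_A$ of colour $i$, and let $U_i$ be its dilation by $\theta$. Define $V_i$ from $X_B$ in the same way. By~\eqref{eq:flat} with $\gamma=\delta$, these sets form a pattern $P$. Its cost in $B_{2C_1r}$ is at most $\theta^d\emp_\delta(X,z,C_2r)$.

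Let $2r\le|y|\le2C_1r$ and $x:=p^{-1}(y/\theta)$. Then $x\notin Z(X)$. So $x$ is within $1/10$ of a point of $X$, of colour $i$ say, and within $1/10$ of the antipode of a point of $X$, of colour $j$ say. Then $y$ is within $\theta/10<1/8$ of $U_i$ and of $V_j$. Hence $y$ has depth less than $1/8$, and $\phi^P$ agrees with $y\mapsto\phi^\zeta(p^{-1}(y/\theta))$ on $\partial B_{2r}$. Now apply Lemma~\ref{lem:local} with $\rho_0=2r$.
\end{proof}

\begin{corollary}\label{cor:empty}
Fix $r\ge2$ and $0<\delta\le1/100$, and let $\alpha$ be small. If $X$ has a defect of radius $r$ at $z$, then $\emp_\delta(X,z,C_2r)\ge(1-3\delta)^dv$.
\end{corollary}

\begin{proof}
Let $\zeta$ be a colouring of $X':=X\cup\Out(z,r)$. The set $Z(X')$ lies in the open caps of radius $r$ about $\pm z$. So $\phi^\zeta$ has odd degree on $\partial\kap(z,r)$, by Lemma~\ref{lem:parity}. Apply Lemma~\ref{lem:empty} to $X'$, and note that $X\subseteq X'$.
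\end{proof}

Let $\Ncal\subseteq\Sph$ be maximal among the $1$-separated sets with $\Ncal=-\Ncal$. Every point of $\Sph$ is within distance $1$ of $\Ncal$, and $|\Ncal|=\Theta(L^d)$. The next statement is the heart of the proof. It involves no probability.

\begin{proposition}\label{prop:local}
There are constants $R\ge2$ and $\delta_0,\eps_0>0$ such that the following holds for small $\alpha$. Call $X\subseteq\Sph$ \emph{regular} if
\[ \emp_{\delta_0}(X,z,R)\le v+\eps_0\qquad\text{for all }z\in\Ncal. \]
If $X$ is regular and $\chi(G(X))\le d+1$, then $X$ has a defect of radius $R$ at some point of $\Ncal$.
\end{proposition}

\begin{proof}
We will have $\delta_0\le1/100$ and $\eps_0\le1$. Let $\Ncal'$ be the set of points of $\Ncal$ within distance $1$ of $Z(X)$.

Let $z\in\Ncal$, and let $z'\in\Ncal'$ be within $R-2$ of $z$. Near $z'$ there is a cap of radius $1/10$ that misses $X$ or $-X$. Its projection onto $z^\perp$ lies in $B_R$ and contains a ball of radius $1/20$. So it contains cubes of total volume at least $\kappa_d25^{-d}$, all counted by $\emp_{\delta_0}(X,z,R)$. Since $\Ncal$ is $1$-separated, each cube arises from a bounded number of $z'$. Regularity therefore gives an integer $K=K(d)$, independent of $R$, $\delta_0$ and $\eps_0$, such that
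\begin{equation}\label{eq:K}
\text{at most $K$ points of $\Ncal'$ lie within $R-2$ of any point of $\Ncal$.}
\end{equation}
Now set
\[ M:=C_2+2,\qquad R:=3(2M+1)^K,\qquad\eps_0:=\min\{1,\tfrac13\kappa_d(\eta(R)/2)^d\}, \]
and choose $\delta_0\le\eta(R)/2$ with $(1-3\delta_0)^dv\ge v-\eps_0$.

The antipodal pairs of caps of radius $2$ centred at the points of $\Ncal'$ cover $Z(X)$. We merge them repeatedly. If two pairs have radii $r\ge r'$ and their centres have projective distance at most $2Mr$, we replace them by the pair of radius $(2M+1)r$ with the same centres as the first. The new pair contains both old ones.

By induction, a cap formed from $j$ initial pairs contains at least $j$ points of $\Ncal'$ and has radius at most $2(2M+1)^{j-1}$. The first cap with $j>K$ would have radius at most $2(2M+1)^K\le R-2$, contrary to~\eqref{eq:K}. So we end with caps that have disjoint closures, cover $Z(X)$, and have radii in a fixed finite set of numbers at most $2(2M+1)^{K-1}$. If $\kap(z,r)$ is one of them, then no point of $Z(X)$ has distance between $r$ and $Mr$ from $z$.

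Let $\zeta$ be a colouring of $X$. By Lemma~\ref{lem:parity}, $\phi^\zeta$ has odd degree on the boundary of one of these caps, say $\kap(z,r)$. Lemma~\ref{lem:empty} gives $\emp_{\delta_0}(X,z,C_2r)\ge v-\eps_0$.

Put $\rho:=C_2r+2$, so that $\rho+2\le Mr\le R$. Condition (b) of Lemma~\ref{lem:extend} holds, since $\phi^\zeta$ is mixed at all distances between $r$ and $Mr$ from $z$. Suppose that condition (a) fails. Then a ball of radius $\eta(R)$ inside $B_R\setminus B_{C_2r}$ misses $X_A$ or $X_B$. This ball contains further empty cubes of total volume at least $3\eps_0$. So $\emp_{\delta_0}(X,z,R)\ge v+2\eps_0$, which contradicts regularity.

Thus $X$ has a defect of radius $\rho+1$ at $z$, and hence also one of radius $R$.
\end{proof}

\subsection{The probability of a defect.}

From now on $R,\delta_0,\eps_0$ are as in Proposition~\ref{prop:local}, and all defects have radius $R$ unless stated otherwise. Let $E_z$ be the event that $\Xcal_\lambda$ has a defect at $z$. It is measurable: by the de Bruijn--Erd\H{o}s theorem its failure is witnessed by a finite subgraph, and so persists under small moves of the points. By symmetry, $q(\lambda):=\Pee(E_z)$ does not depend on $z$.

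\begin{lemma}\label{lem:q}
Fix $0<\gamma<\eps_0$. There is a constant $C_\gamma$ such that, for small $\alpha$ and all $\lambda>0$,
\[ e^{-\lambda(v+\gamma)}\le q(\lambda)\le C_\gamma\,e^{-\lambda(v-\gamma)}. \]
Moreover, $m(\alpha)/\alpha^d\to v$ as $\alpha\to0$.
\end{lemma}

\begin{proof}
The upper bound follows from Corollary~\ref{cor:empty} and~\eqref{eq:empprob}, with $\delta$ small in terms of $\gamma$.

For the lower bound, fix an essential pattern $P$ of cost less than $v+\gamma/2$, and fix $\rho\ge2$ such that its holes lie in $B_{\rho-1}$. Choose $z\in\Sph$ and put
\[ H:=p^{-1}(H_A)\cup\big(-p^{-1}(H_B)\big). \]
For small $\alpha$ we have $\vol(H)\le v+\gamma$. Let $X_0$ be the set of points of $\Sph\setminus H$ in the caps of radius $\rho+1$ about $\pm z$. For $x\in\kap(z,\rho+1)$, give $x$ (if it is in $X_0$) a colour $i$ with $p(x)\in U_i$, and give $-x$ (if it is in $X_0$) a colour $j$ with $p(x)\in V_j$. This colouring $\zeta$ is proper because $p$ does not increase distances. On $\partial B_{\rho'}$ the map $\phi^\zeta\circ p^{-1}$ agrees with $\phi^P$. So Lemma~\ref{lem:extend} shows that
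\[ X:=X_0\cup\Out(z,\rho+1)=\Sph\setminus H \]
has a colouring. By~\eqref{eq:empvol}, $X$ is regular. By Proposition~\ref{prop:local} it has a defect at some point, and every subset of $X$ has a defect at the same point. Hence $q(\lambda)\ge\Pee(\Xcal_\lambda\cap H=\emptyset)\ge e^{-\lambda(v+\gamma)}$.

The same set $H$ shows that $m(\alpha)\le(v+\gamma)\alpha^d$. Conversely, suppose that $\vol(H')\le v$ and that $\Sph\setminus H'$ has a colouring. This set is regular, so it has a defect. Corollary~\ref{cor:empty} and~\eqref{eq:empvol} then give $\vol(H')\ge v-\gamma$ for small $\alpha$.
\end{proof}

\subsection{Finishing the proofs of Theorems~\ref{thm:const} and~\ref{thm:hit}.}

Put $\lambda_*:=(d\ln L)/v$. Choose one point from each antipodal pair in $\Ncal$, and order the resulting set $\mathcal M$ linearly. In this subsection, distances between points of $\mathcal M$ are projective distances. The events $E_z$ and $E_{z'}$ are independent when $z$ and $z'$ are more than $2R$ apart.

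Let $I_z$ be the indicator that $E_z$ holds and that $E_{z'}$ fails for every earlier $z'\in\mathcal M$ within $2R$ of $z$. Put
\[ W:=\sum_{z\in\mathcal M}I_z,\qquad\mu(\lambda):=\E W. \]
Then $W=0$ if and only if $\Xcal_\lambda$ has no defect at a point of $\Ncal$.

\medskip
\emph{The size of $\mu$.} Clearly $\mu\le|\mathcal M|q$. Suppose that $E_z$ holds and that $E_{z'}$ fails for all $z'\in\mathcal M$ at distance in $(2R,4R]$ from $z$. This has probability at least $q(1-Cq)$ for a constant $C$. In that case the earliest $z'$ within $2R$ of $z$ for which $E_{z'}$ holds has $I_{z'}=1$. Summing over $z$ gives $\mu=\Omega(|\mathcal M|q)$ whenever $q\le1/(2C)$. By Lemma~\ref{lem:q}, for each fixed $u\in\R$,
\begin{equation}\label{eq:mu}
\ln\mu(\lambda_*e^u)=d\ln L-v\lambda_*e^u+o(\lambda_*).
\end{equation}

\emph{The derivative of $\ln\mu$.} The variable $I_z$ depends only on the points in the caps of radius $3R$ about $\pm z$. Their total volume $\Lambda$ does not depend on $z$, and it tends to a constant $\Lambda_0$ as $\alpha\to0$. Conditioning on the number of points in these caps shows that $e^{\Lambda\lambda}\mu(\lambda)$ is a power series in $\lambda$ with nonnegative coefficients. Therefore
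\[ F(u):=\frac{\ln\mu(\lambda_*e^u)-d\ln L}{\lambda_*}+\Lambda e^u \]
is a smooth convex function of $u$. By~\eqref{eq:mu} it converges pointwise to $(\Lambda_0-v)e^u$. When smooth convex functions converge pointwise to a smooth function, their derivatives converge locally uniformly. Since $F'(u)=e^u\big((\ln\mu)'(\lambda_*e^u)+\Lambda\big)$, we obtain
\begin{equation}\label{eq:deriv}
(\ln\mu)'(\lambda)\to-v\qquad\text{uniformly for }\lambda_*/2\le\lambda\le2\lambda_*.
\end{equation}
By~\eqref{eq:mu} and continuity, there is $\lambda_0\sim\lambda_*$ with $\mu(\lambda_0)=1$. Put $b(\alpha):=v\lambda_0$, so that $b(\alpha)\sim d\ln(1/\alpha)$. Fix $s\in\R$ and let $\lambda:=\lambda_0+s/v$. Then~\eqref{eq:deriv} gives $\mu(\lambda)\to e^{-s}$.

\medskip
\emph{Poisson approximation.} Apply Lemma~\ref{lem:AGG}, with $\Gamma_z$ the set of points of $\mathcal M$ within $6R$ of $z$. For distinct $z,z'$ we have $I_zI_{z'}=0$ if they are within $2R$ of each other, and $\E[I_zI_{z'}]\le q^2$ otherwise. So the error is $O(L^dq^2)=L^{-d+o(1)}$, and
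\[ \Pee(W=0)\to\exp(-e^{-s}). \]

Let $\lambda_1:=(d\ln L)/(v+\eps_0/2)$. By~\eqref{eq:empprob} and a union bound over $\Ncal$, the set $\Xcal_{\lambda_1}$ is regular whp. Every superset of a regular set is regular, and $\lambda>\lambda_1$ for small $\alpha$. By Proposition~\ref{prop:local}, whp $\chi(G(\Xcal_\lambda))>d+1$ holds if and only if $W=0$. In other words,
\[ \Pee(\tau_\alpha\le|\Xcal_\lambda|)\to\exp(-e^{-s}). \]
The variable $v|\Xcal_\lambda|/(\sigma_dL^d)$ has mean $b(\alpha)+s$ and variance $O(\lambda/L^d)=o(1)$. As $s$ is arbitrary and the limit is continuous in $s$, this proves Theorem~\ref{thm:hit}(ii).

By (ii), whp $\tau_\alpha>|\Xcal_{\lambda_1}|$. Then whp the set $\{X_1,\dots,X_{\tau_\alpha-1}\}$ is regular. It has a colouring, so it has a defect, and so do all its subsets. The set $\{X_1,\dots,X_{\tau_\alpha}\}$ has no colouring and hence no defect. This proves Theorem~\ref{thm:hit}(i).

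For Theorem~\ref{thm:const}, the existence of $v_d=v$ is part of Lemma~\ref{lem:q}. By monotonicity in $\alpha$ it suffices to take $\alpha=(1\pm\eps)c(d)(\ln n/n)^{1/d}$ with $\eps<1$. Then $v\alpha^dn/\sigma_d=(1\pm\eps)^d\ln n$, while $b(\alpha)\sim\ln n$. The claim follows from Theorem~\ref{thm:hit}(ii).\qed

\section{Proof of Theorem~\ref{thm:gap}.}\label{sec:gap}

Put $t_d:=2^{1-d/2}\kappa_d$, so that $c'(d)=(\sigma_d/t_d)^{1/d}$. We have $t_4=\pi^2/4$, $t_5<1.9$ and $t_{d+2}/t_d=\pi/(d+2)$. Together with Theorem~\ref{thm:v}, this gives for $d\ge4$
\[ t_d<2.5<2\sqrt{5/e}\le v_d. \]
Hence $c(d)<c'(d)$. Also $c'(d)/c(d)=(v_d/t_d)^{1/d}\sim\sqrt{d/(\pi e)}$, because $v_d^{1/d}\to1$. For $\alpha$ as in the theorem, $\chi(G(n,\alpha))=d+2$ whp, by Theorem~\ref{thm:const} and~\cite{EH}.

We work on the unit sphere. Define $\beta\in(0,\pi/2)$ by $\cos^2\beta=\cos\alpha$, so that $\beta\sim\alpha/\sqrt2$. There are $n^{1-o(1)}$ disjoint antipodal pairs of caps of radius $\beta$. Each pair contains no vertex with probability $n^{-(a/c'(d))^d+o(1)}$, and these events are pairwise negatively correlated. Since $a<c'(d)$, Chebyshev's inequality shows that whp some pair is empty. Let $\pm z$ be its centres. Then $|\langle x,z\rangle|\le\cos\beta$ for every vertex $x$.

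For $(\mu,\nu)\in\Hom(K_2,G(n,\alpha))$, let $\bar\mu,\bar\nu\in\R^{d+1}$ be the barycentres of the two measures. Adjacent vertices have inner product less than $-\cos\alpha$, so $\langle\bar\mu,\bar\nu\rangle<-\cos\alpha$. Let $p$ be the projection onto $z^\perp$. If $p(\bar\mu)=p(\bar\nu)$, then
\[ \langle\bar\mu,\bar\nu\rangle=|p(\bar\mu)|^2+\langle\bar\mu,z\rangle\langle\bar\nu,z\rangle\ge-\cos^2\beta=-\cos\alpha, \]
a contradiction. So $(\mu,\nu)\mapsto p(\bar\mu-\bar\nu)/|p(\bar\mu-\bar\nu)|$ is a continuous odd map to $S^{d-1}$. Hence $\tb(G(n,\alpha))\le d+1$.\qed

\section{Proof of Theorem~\ref{thm:high}.}\label{sec:high}

Throughout this section $d$ is large and fixed, and $n\to\infty$. Note that $L=\Theta(n^{1/d})$. We will use the following consequence of~\eqref{eq:stirling}:
\begin{equation}\label{eq:gauss}
\text{on $B_r$, the density of the Gaussian $N(0,r^2I/d)$ is at least }\frac1{d\,\vol(B_r)}.
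\end{equation}

\subsection{The topological bound.}

Let $G^\square$ be the spanning subgraph of $G=G(n,\alpha)$ formed by the edges that lie in a $4$-cycle.

\begin{lemma}\label{lem:square}
Whp $G^\square$ is bipartite.
\end{lemma}

\begin{proof}
Let $\pi_1$ be the probability of a given edge and $\pi_4$ that of a given $4$-cycle. Then $n\pi_1\to\Delta$ and
\[ n^3\pi_4\to\Delta^3\,\Pee(|\xi_1+\xi_2+\xi_3|<1), \]
where the $\xi_i$ are independent and uniform in $B_1$. Let $Y$ have the law $N(0,3I/d)$. By~\eqref{eq:gauss}, the last probability is at most
\[ d^3\,\Pee(|Y|<1)\le d^3e^{d/2}\,\E e^{-d|Y|^2/2}=d^3(e/4)^{d/2}. \]
Since $1.03^5\sqrt{e/4}<0.96$, we have $8(n\pi_1)^2n^3\pi_4\le1/2$ for large $d$ and $n$.

Suppose that $x_0x_1x_2\cdots$ is an odd cycle in $G^\square$. The sequence $x_0,-x_1,x_2,\dots$ moves from $x_0$ to $-x_0$ in steps shorter than $1$. So some $x_j$ has projective distance at least $L$ from $x_0$. Take a shortest sequence $O_1,\dots,O_\ell$ of $4$-cycles with $x_0\in O_1$ and $x_j\in O_\ell$, in which consecutive cycles share a vertex. Then $\ell\ge L/2$, and nonconsecutive cycles are disjoint.

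Join $O_{2i-1}$ to $O_{2i+1}$ by a shortest path within $O_{2i}$. We obtain $\ell':=\lfloor L/4\rfloor$ disjoint $4$-cycles, linked in a row by paths of length one or two whose inner vertices are new and distinct. There are at most $8^{\ell'}$ graphs of this kind, up to isomorphism. All their blocks are edges or $4$-cycles, so by rotation invariance the probability of a given copy is the product of the probabilities of its blocks. The expected number of copies is therefore at most
\[ n\big(8(n\pi_1)^2n^3\pi_4\big)^{\ell'}\le n2^{-\ell'}=o(1).\qedhere \]
\end{proof}

Let $s$ be a proper colouring of $G^\square$ with the colours $\pm1$. The space $\Hom(K_2,G)$ is a cell complex whose vertices are the ordered edges of $G$. It has a cell $S\times T$, a product of two simplices, whenever all of $S$ is joined to all of $T$. We define an odd map $f$ to the unit circle in $\mathbb C$.

Put $f(x,y):=s(x)$ if $s(x)\ne s(y)$. On the remaining ordered edges choose $f(x,y)=\pm\mathrm i$, subject to $f(y,x)=-f(x,y)$. If $|S|,|T|\ge2$, then all edges between $S$ and $T$ belong to $G^\square$. So $f$ is constant on the vertices of $S\times T$, and we extend it by that constant. On a simplex $\{x\}\times T$, the values lie in the closed half-circle centred at $s(x)$. We extend $f$ by averaging angles within this half-circle. On $S\times\{y\}$ we do the same in the half-circle centred at $-s(y)$. These definitions agree on common faces and give a continuous odd map. Hence $\tb(G)\le3$.

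\subsection{The chromatic number.}

Whp $\chi(G)\le d+1$, by Theorem~\ref{thm:const}. It remains to exclude a colouring with $d$ colours. Put $r:=100$.

\begin{lemma}\label{lem:expand}
Let $S,T\subseteq B_r$ be measurable, each of volume at least $d^{-2}\vol(B_r)$. Then the set of $(x,y)\in S\times T$ with $|x-y|<0.999$ has measure at least $100.5^{-d}\vol(B_r)^2$.
\end{lemma}

\begin{proof}
Define $\varrho$ by $2r^2(1-\varrho)=0.998^2$. Take $g,g'$ as in Lemma~\ref{lem:borell}, and put $(Y,Y'):=rd^{-1/2}(g,g')$. By~\eqref{eq:gauss} and that lemma, $\Pee(Y\in S,\ Y'\in T)\ge d^{-C}$ for an absolute constant $C$.

The variable $d|Y-Y'|^2/0.998^2$ is chi-squared with $d$ degrees of freedom. The joint density, evaluated at $(Y,Y')$, equals $e^{d-\omega/2}/A$, where $\omega$ is chi-squared with $2d$ degrees of freedom and
\[ A:=\big(2\pi e\,r^2\sqrt{1-\varrho^2}/d\big)^d\ge\kappa_d^2\,(0.9979\,r)^d. \]
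So, outside an event of probability exponentially small in $d$, we have $|Y-Y'|<0.999$ and the density is at most $e^{d/1000}/A$. The set in the lemma therefore has measure at least
\[ \tfrac12d^{-C}e^{-d/1000}A\ge1.005^{-d}\kappa_d^2r^d=100.5^{-d}\vol(B_r)^2.\qedhere \]
\end{proof}

Let $\Xcal$ be the Poisson process with $n/2$ points on average. Whp it is contained in the vertex set of $G$. The expected number of its points in a cap of radius $r$ is $N=(1+o(1))\Delta r^d/2$. Put $h:=1/d$, and call $z\in\Sph$ \emph{good} if
\begin{enumerate}
\item[(a)] each of $\kap(z,r-3h)$ and $\kap(-z,r-3h)$ contains at least $N/2$ points of $\Xcal$, and
\item[(b)] there is an edge between any $S\subseteq\Xcal\cap\kap(z,r)$ and $T\subseteq\Xcal\cap\kap(-z,r)$ with $|S|,|T|\ge N/(4d)$.
\end{enumerate}
Otherwise $z$ is \emph{bad}.

\begin{lemma}\label{lem:good}
For large $n$, a given point is bad with probability at most $e^{-N/(50d)}$.
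\end{lemma}

\begin{proof}
Each cap in (a) contains at least $0.96N$ points on average. By Chernoff's bound, (a) fails with probability at most $2e^{-N/10}$.

For (b), measure subsets of the caps $\kap(\pm z,r)$ relative to the volume of a cap. Put $\beta:=\frac12\,100.5^{-d}$. Then $N\beta\ge\frac15(1.01/1.005)^d$, while $\ln N=O(d)$. By Lemma~\ref{lem:expand}, applied after the projection $p$, the adjacent pairs between two sets of measure at least $1/(10d)$ in the two caps have product measure at least $\beta$.

For finite $F\subseteq\kap(z,r)$, let $T_F$ be the set of points of $\kap(-z,r)$ with no neighbour in $F$. Let $S_F$ be the set of points of $\kap(z,r)$ whose neighbours in $T_F$ have measure less than $\beta$. Then one of $S_F$ and $T_F$ has measure less than $1/(10d)$. Call it $C_F$.

Suppose that $S,T$ violate (b). Start with $F=\emptyset$, and as long as $S\setminus S_F$ is nonempty, add one of its points to $F$. Each step decreases the measure of $T_F$ by at least $\beta$. So we end with $|F|\le1/\beta$, $S\subseteq S_F$ and $T\subseteq T_F$. Thus $C_F$ contains at least $N/(4d)-1/\beta\ge N/(5d)$ points of $\Xcal\setminus F$. By the Mecke formula and Chernoff's bound, the probability that such an $F\subseteq\Xcal$ exists is at most
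\[ \sum_{j\le1/\beta}\frac{N^j}{j!}\,e^{-N/(30d)}\le eN^{1/\beta}e^{-N/(30d)}\le e^{-N/(40d)}.\qedhere \]
\end{proof}

Take a maximal $h$-separated net that is symmetric under $x\mapsto-x$. Let $Y$ be the union of the closed caps of radius $h$ about its bad points. Then $Y=-Y$. We claim that whp no component of $Y$ contains an antipodal pair.

If one does, there is a path of bad net points, with steps at most $2h$, from some $z_0$ to $-z_0$. Stop it when it first leaves $\kap(z_0,L)$. Given $z_j$, let $z_{j+1}$ be the point that follows the last visit of the stopped path to the closed cap of radius $2r$ about $z_j$. This yields bad net points $z_1,\dots,z_\ell$, with $\ell=\lfloor L/(3r)\rfloor$, such that $\dist(z_j,z_{j+1})\le3r$ and all the caps $\kap(\pm z_j,r)$ are disjoint. For such a sequence the events that the $z_j$ are bad are independent. The number of possible sequences is $O(L^d)\cdot(700d)^{d\ell}$. Since $(700d)^de^{-N/(50d)}\le1/2$, the claim follows from Lemma~\ref{lem:good}.

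We can therefore write $Y=Y^+\cup(-Y^+)$ with the two closed sets disjoint. Put $\varphi(x):=\dist(x,-Y^+)-\dist(x,Y^+)$, or $\varphi:=0$ if $Y$ is empty. This function is continuous, odd, and nonzero on $Y$.

Suppose that $G(\Xcal)$ has a proper colouring with $d$ colours. Let $\omega:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,r-2h]$ and equal to $0$ on $[r-h,\infty)$. Define
\[ w_i(x):=\sum_{y\in\Xcal\text{ of colour }i}\omega(\dist(x,y)),\qquad\psi_i(x):=w_i(x)-w_i(-x). \]
If $x\notin Y$, then $x$ is within $h$ of a good point $z$. By (a), $w_i(x)\ge N/(2d)$ for some $i$. So colour $i$ occurs at least $N/(2d)$ times in $\kap(z,r)$. By (b) it occurs fewer than $N/(4d)$ times in $\kap(-z,r)$, and hence $\psi_i(x)>0$. In the same way, $\psi_j(x)<0$ for some $j$. It follows that
\[ (\psi_1-\psi_d,\ \dots,\ \psi_{d-1}-\psi_d,\ \varphi):\Sph\to\R^d \]
is continuous, odd and nowhere zero. This contradicts the Borsuk--Ulam theorem, so $\chi(G)\ge d+1$ whp.\qed

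\section{Discussion and suggestions for further work.}\label{sec:discuss}

We have not proved the conjecture of~\cite{AIMS} that for $3\le k\le d$ the threshold for $k$-colourability has the form $c_kn^{-1/d}$. Our method uses the fact that large empty regions are few and far apart, and this fails when the average degree is constant.

The hitting angle conjecture is refuted here for $k=d+1$ when $d\ge4$, and for every $3\le k\le d+1$ when $d$ is large. We expect it to fail in the remaining cases too. For $d=2,3$ and $k=d+1$, our bounds on $v_d$ are too weak to decide this.

The extremal problem that defines $v_d$ seems to be of independent interest. For large $d$ we know only that $\ln v_d$ is between orders $\ln d$ and $d^{2/3}$. In the plane we believe that the two triangles of Section~\ref{sec:v} are optimal.

\begin{conjecture}
We have $v_2=3\sqrt3/2$. Equivalently, $c(2)^2=8\pi/(3\sqrt3)$.
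\end{conjecture}

A description of the optimal patterns should also give the second-order term of $b(\alpha)$, which we expect to be a multiple of $\ln\ln(1/\alpha)$.

\end{document}
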